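\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\kk}{\mathsf k}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\GO}{{\mathbf G_{\mathbf O}}}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\LG}{{\check G}}
\newcommand{\LT}{{\check T}}
\newcommand{\LN}{{\check N}}
\newcommand{\Lg}{{\check{\mathfrak g}}}
\newcommand{\Ln}{{\check{\mathfrak n}}}
\newcommand{\Lb}{{\check{\mathfrak b}}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\HC}{{\mathcal{HC}}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sV}{{\mathsf V}}
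\newcommand{\Rep}{\on{Rep}(\LG)}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Fr}{\on{Fr}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dm}{\diamond}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ql}{{\overline{\mathbb Q}_\ell}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title{Derived Satake equivalence and the Casimir element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bezrukavnikov and Finkelberg which
describes the equivariant derived category of the affine Grassmannian, with and
without loop rotation, through the Langlands dual Lie algebra, and identifies
global cohomology with Kostant--Whittaker reduction. The proof follows one
operator, the difference between the left and right actions of the Casimir
element. Its eigenvalues produce the Kostant slice, and the Leibniz rule for it
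produces the defining relation of Harish-Chandra bimodules. No reduction to
rank one is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group, $\Gr$ its affine Grassmannian, and $\LG$
its Langlands dual. The geometric Satake theorem recovers $\Rep$ from the
$G(\mathbb C[[t]])$-equivariant perverse sheaves on $\Gr$. R.~Bezrukavnikov and
M.~Finkelberg~\cite{BF}, building on ideas of V.~Drinfeld and V.~Ginzburg,
described the whole equivariant derived category. It consists of the perfect
$\LG$-equivariant modules over $\Sym(\Lg[-2])$, and imposing equivariance under
loop rotation deforms the symmetric algebra to the enveloping algebra. The
purpose of this paper is to give a simpler proof of both statements, together
with the description of the monoidal structure and of the cohomology functor.

Most of the work in~\cite{BF} concerns loop rotation. The equivariant cohomology
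ring of $\Gr$ is computed first. Then two families of modules over it, one
topological and one algebraic, are filtered, restricted to Levi subgroups, and
matched by calculations in rank one. Their tensor structures are compared using
Wakimoto sheaves. Ginzburg's theorem~\cite{G1} turns this into a calculation of
$\Ext$ groups, and the theory of weights over a finite field gives formality.

We compute the $\Ext$ groups directly. The quadratic class
$q\in H^4_G(pt)$ acts on each equivariant sheaf from the left and from the
right. Write the difference as $\hbar c$, where $\hbar$ is the parameter of loop
rotation. There are four steps.

\begin{enumerate}
\item At $\hbar=0$, the eigenvalues of $c$ show that it defines a section of the
adjoint quotient of $\Lg$. Such a section consists of regular elements, and ours
is conjugate to the Kostant slice. The $\Ext$ groups follow by Hartogs' theorem.
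\item Free Harish-Chandra bimodules are obtained from $\Rep$ by adjoining one
morphism, subject to a commutation relation. On the topological side this
relation follows from the definition of $c$ by the Leibniz rule.
\item Restriction to the Kostant slice has only one deformation. So cohomology
and Kostant--Whittaker reduction agree, and so do their tensor structures.
\item Since $c$ and $\hbar$ generate all the $\Ext$ groups, an automorphism of
$\mathbb C$ acts on $\Ext^{2n}$ by the $n$-th power of a scalar. This gives
formality.
\end{enumerate}
Besides the abelian Satake theory and standard sheaf theory, we use Kostant's
classical results on regular elements. These inputs are listed
in~\ref{inputs}. No result of~\cite{BF} is used. The cohomology ring of $\Gr$
and the application to the Toda lattice (\cite[Theorems 1 and 3]{BF}) play no
role here, and we do not reprove them.

The closest antecedents of step~(1) are~\cite{G2}, \cite[\S7]{ABG}
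and~\cite{YZ}. There $c$ appears as the Chern class of the determinant bundle,
is interpreted as an element of $\Lg$, and is shown to be regular by geometric
arguments. The torsor we use is that of~\cite[Remark 2.5]{YZ}. For sections of
the adjoint quotient see~\cite{FM}. The relation in step~(2) is the quantum
moment map equation, cf.~\cite{KS}, and our Leibniz calculation is that
of~\cite[\S4.7]{BF} read in reverse. Step~(4) is a form of the principle of
Deligne and Sullivan that a lift of the grading automorphism implies formality,
see~\cite{EH}. Its categorical form is modeled on the graded sheaves
of~\cite{HL}, which are applied to the Satake category in~\cite{G3}. Our descent
to small coefficient fields adapts an idea of Kaledin~\cite{Ka}, see
also~\cite{Em}.

Without loop rotation, the equivalence is revisited in~\cite{G3}, has a
factorizable version~\cite{CR}, and is carried over to mixed characteristic
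in~\cite{Ba}. The later calculations with loop rotation in~\cite{GR,MWY} again
go through rank one. What appears to be new here is the deduction of the loop
rotation case from the case $\hbar=0$ by steps~(2) and~(3), along with the
shortcut in step~(1).

\section{Notation and formulation of the results}

\subsection{Notation}

The coefficient field $\kk$ is any algebraically closed field of characteristic
zero. Let $T\subset G$ be a maximal torus and $W$ the Weyl group. The group
$\LG$ over $\kk$ comes with a torus $\LT$ and opposite Borel subalgebras
$\Lb_\pm$. The nilradical of $\Lb_-$ is $\Ln_-=\on{Lie}\LN_-$. The Killing form
$(\ ,\ )$ identifies $\Lg$ with $\Lg^*$, and $\ft=X_*(T)\otimes\kk$ with
$\on{Lie}\LT$. Put $q(x)=\frac12(x,x)$, and let $\chi:\Lg\to\ft/W$ be the adjoint
quotient. Fix a principal triple $(e,h,f)$ in which $h$ is the sum of the
positive coroots, and let $\Sigma=e+\mathfrak z(f)$ be the Kostant slice.

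The index $\dm$ takes the two values $\hbar$ and $0$. We put
$\GO=G(\mathbb C[[t]])$ and
$$D_\hbar=D_{\GO\rtimes\Gm}(\Gr),\qquad D_0=D_{\GO}(\Gr).$$
These are the bounded constructible equivariant derived categories, monoidal
under convolution. The graded endomorphism rings of their units are
$Z_0=\kk[\ft]^W$ and $Z_\hbar=Z_0[\hbar]$, where $\hbar$ and $\ft^*$ have degree
two. Equivariant cohomology is a functor $H_\dm$ from $D_\dm$ to graded
$Z_\dm$-bimodules. The Satake functor is $S:\Rep\to D_\dm$.

By Nakayama's lemma we mean the following. A graded $\kk[\hbar]$-module $M$
which is bounded below and satisfies $\hbar M=M$ is zero. Hence a map of bounded
below graded modules is bijective if it is so modulo $\hbar$ and its target is
torsion free.

\subsection{Harish-Chandra bimodules}

Let $U_\hbar$ be the $\kk[\hbar]$-algebra generated by $\Lg$, placed in degree
two, with $xy-yx=\hbar[x,y]$. Put $U_0=U_\hbar/\hbar=\CO(\Lg)$. Let $\HC_\dm$ be
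the category of finitely generated graded $\LG$-equivariant right
$U_\dm$-modules, so that $\HC_0\subset\HC_\hbar$. Each object is a bimodule by
the rule
$$ym=my+\hbar\,(y\cdot m),\qquad y\in\Lg,$$
where the dot is the derivative of the $\LG$-action. Thus $\HC_\dm$ is monoidal
under $\otimes_{U_\dm}$, and $V\mapsto\Fr(V)=V\otimes U_\dm$ is a monoidal
functor on $\Rep$. Finite sums of grading shifts $\Fr(V)\langle n\rangle$ are
called \emph{free}. They are projective, and every object is a quotient of one.

We shall compare two monoidal categories with graded morphism spaces. Both have
the same objects as $\Rep$, and their morphisms are
\begin{align*}
\CF_\dm(V,V')&=\Hom^\bullet(\Fr V,\Fr V')=\Hom_\LG(V,V'\otimes U_\dm),\\
\CE_\dm(V,V')&=\Ext^\bullet_{D_\dm}(SV,SV').
\end{align*}
Both contain $\Rep$ as their degree zero part.

\begin{thm}\label{ext}
a) The identity of $\Rep$ extends uniquely to a graded $\kk[\hbar]$-linear
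monoidal isomorphism $S_\hbar:\CF_\hbar\to\CE_\hbar$. Its reduction modulo
$\hbar$ is an isomorphism $S_0:\CF_0\to\CE_0$.

b) On endomorphisms of the unit, $S_\hbar$ is the Harish-Chandra isomorphism
$U_\hbar^\LG\iso Z_\hbar$.
\end{thm}

\subsection{Kostant functor}

Let $\Ln^\psi=\{y-(e,y):y\in\Ln_-\}$. For $M\in\HC_\dm$ put
$$Q(M)=M/M\Ln^\psi,\qquad \kappa_\dm(M)=Q(M)^{\LN_-}.$$
These spaces carry the \emph{Kazhdan grading}, the sum of the given degree and
the eigenvalue of $h$. The same rule grades a representation $V$ (by $h$ alone)
and the ring $\CO(\Sigma)$, and $\chi$ identifies $\CO(\Sigma)$ with $Z_0$ as a
graded ring. If $m'\in M'$ represents an element of $\kappa_\dm(M')$, then
$\Ln^\psi m'\subset M'\Ln^\psi$. So multiplication of representatives defines a
map
\begin{equation}\label{lax}
\kappa_\dm(M)\otimes_{Z_\dm}\kappa_\dm(M')\to\kappa_\dm(M\otimes_{U_\dm}M'),
\end{equation}
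where $Z_\dm$ is identified with $U_\dm^\LG$ as in Theorem~\ref{ext}\,b).

\begin{thm}\label{coh}
The functors $\kappa_\dm$ and $H_\dm\circ S_\dm$ from $\CF_\dm$ to graded
$Z_\dm$-bimodules are isomorphic as monoidal functors.
\end{thm}

The differences of the left and right actions of $Z_\hbar$, divided by $\hbar$,
are morphisms of $\CF_\hbar$. So the isomorphism also respects the action of the
deformation to the normal cone used in~\cite{BF}.

\subsection{Equivalences}

Regard $U_\dm$ as a dg-algebra with zero differential. In the derived category
of equivariant dg-modules, let $D^\LG_{perf}(U_\dm)$ be the thick subcategory
generated by the $\Fr(V)$. It is monoidal under the tensor product of bimodules.
The main result is the following.

\begin{thm}\label{main}
The functors $S_\hbar$ and $S_0$ extend to equivalences of monoidal triangulated
categories
$$\Psi_\hbar:D^\LG_{perf}(U_\hbar)\iso D_{\GO\rtimes\Gm}(\Gr),\qquad
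\Psi_0:D^\LG_{perf}(U_0)\iso D_{\GO}(\Gr).$$
These come from equivalences of $\kk$-linear monoidal stable
$\infty$-categories. There are natural isomorphisms
$H_\dm(\Psi_\dm M)\cong\kappa_\dm(H^\bullet M)$.
\end{thm}

\begin{Rem}
Theorems~\ref{ext}--\ref{main} give Theorems 2, 4 and 5 of~\cite{BF}, without
the restriction on the cardinality of $\kk$ made in \cite[\S6.5]{BF}. The
functors $S_\dm$ involve no choices. The passage to $\Psi_\dm$ uses a prime
$\ell$, an automorphism of $\mathbb C$, and a complement to
$\overline{\mathbb Q}$ in $\Ql$. In~\cite{BF} it uses a prime $\ell$, a finite
field, and an isomorphism $\Ql\cong\kk$. We do not prove that $\Psi_\dm$ is
independent of such data.
\end{Rem}

\subsection{Results used}\label{inputs}

Write $i_\mu$ for the embedding of the $T$-fixed point $t^\mu\in\Gr$, and
$V_\mu$ for a weight space.

\begin{itemize}
\item[(S1)] $S$ is a monoidal equivalence onto the perverse heart of $D_\dm$, and
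$H^\bullet(\Gr,SV)=V$ as graded monoidal functors~\cite{MV}.
\item[(S2)] The cohomology of $i_\mu^!SV$ has total dimension $\dim V_\mu$ and
lies in degrees of the parity of $\mu(h)$
(\cite[Theorem 6.1]{Lu}, \cite[Theorem 5.5]{KL}).
\item[(S3)] $H^\bullet_T(\Gr,SV)\cong V\otimes\kk[\ft]$ as monoidal functors on
$\Rep$, where the left side has the tensor structure given by fusion
\cite[Lemmas 2.2 and 2.4]{YZ}. This is the $T$-equivariant form of the weight
decomposition of~\cite{MV}.
\item[(K1)] An element $x\in\Lg$ is regular if and only if $d_x\chi$ is
surjective. Each fiber of $\chi$ contains exactly one regular orbit. The
complement of $\Lg^{reg}$ has codimension at least two. The map
$\chi:\Sigma\to\ft/W$ is an isomorphism. The regular elements $x$ with
$[h,x]=2x$ are the $\LT$-conjugates of $e$. See~\cite{K1}.
\item[(K2)] The action map $\LN_-\times\Sigma\to e+\Lb_-$ is an
isomorphism~\cite[Theorem 1.2]{K3}.
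\end{itemize}
We also use the localization theorem for torus actions and Tannakian
duality~\cite{DM}. The proof of Theorem~\ref{main} uses the comparison of
\'etale and classical sheaves~\cite[\S6.1]{BBD}, and the $\infty$-categorical
form of the sheaf operations~\cite{LZ,HA}.

\section{Topology}

\subsection{Parity}

\begin{lem}\label{par}
The left $Z_\dm$-modules $\CE_\dm(V,V')$ and $H_\dm(SV)$ are free of finite
rank, and the first lies in even nonnegative degrees. The $T\times\Gm$- and
$T$-equivariant cohomology of $i_\mu^!SV$ is free of rank $\dim V_\mu$ over the
cohomology of a point. In all these cases, forgetting loop rotation is reduction
modulo $\hbar$.
\end{lem}

\begin{proof}
Duality in $\Rep$ identifies $\CE_\dm(V,V')$ with $\CE_\dm(\one,V'\otimes V^*)$,
which is the equivariant cohomology of $i_0^!S(V'\otimes V^*)$. By (S2), and by
(S1) for irreducible $V$, the ordinary cohomology of each complex in question
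has a single parity. Hence the spectral sequences computing equivariant
cohomology degenerate. Negative $\Ext$ groups between perverse sheaves vanish.
\end{proof}

In particular, no signs occur in the monoidal category $\CE_\dm$.

\subsection{The operator $c$}

An element $z\in Z_\dm=\CE_\dm(\one,\one)$ gives two endomorphisms
$z\otimes1_V$ and $1_V\otimes z$ of $SV$. They are multiplication by the
characteristic classes $z_l$ and $z_r$ of the two tautological torsors on the
double quotient of the loop group. The two $\Gm$-torsors are the same, so
$\hbar_l=\hbar_r$. Over $t^\mu$ the two torsors are induced from one
$T\times\Gm$-torsor, along homomorphisms which differ by conjugation by $t^\mu$.
This conjugation is $(a,s)\mapsto(a\mu(s)^{\pm1},s)$. So, as
in~\cite[\S3.2]{BF}, we can fix the sign of $\hbar$ so that
\begin{equation}\label{fixed}
z_l|_{t^\mu}=z(x,\hbar),\qquad z_r|_{t^\mu}=z(x-\hbar\mu,\hbar).
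\end{equation}

The support of $SV$ is paved by affine spaces, so its $G$-equivariant cohomology
embeds into the $T$-equivariant cohomology of its fixed points. Therefore
$z\otimes1_V=1_V\otimes z$ in $\CE_0$. By Lemma~\ref{par} there is a unique
$c_V\in\CE^2_\hbar(V,V)$ with
\begin{equation}\label{defc}
\hbar\,c_V=q\otimes1_V-1_V\otimes q.
\end{equation}
Since $\hbar$ can be cancelled, \eqref{defc} shows that $c$ commutes with all
morphisms of $\CE_\hbar$, and that
\begin{equation}\label{der}
c_{V\otimes V'}=c_V\otimes1_{V'}+1_V\otimes c_{V'}.
\end{equation}
The same then holds for its image in $\CE_0$, also denoted $c$.
By~\eqref{fixed} and Lemma~\ref{par}, this image acts on
$H^\bullet_T(i_\mu^!SV)$ as multiplication by the linear function $(x,\mu)$.

\subsection{Tensor structure on cohomology}

Let $p_1,p_2$ be the two projections from the convolution diagram to the double
quotient. The formula $a\otimes b\mapsto p_1^*a\cup p_2^*b$ gives an associative
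map, natural for morphisms of $\CE_\dm$:
\begin{equation}\label{kun}
H_\dm(SV)\otimes_{Z_\dm}H_\dm(SV')\to H_\dm(S(V\otimes V')).
\end{equation}

\begin{lem}\label{fib}
a) The maps \eqref{kun} are bijective. The functor $V\mapsto H_0(SV)$ from
$\Rep$ to $Z_0$-modules is symmetric monoidal, and its fiber over $0\in\ft/W$ is
the functor in (S1).

b) The functor $H_0$ is faithful on $\CE_0$.

c) The trace of $c_V^n$ on $H_0(SV)$ is $\sum_\mu\dim V_\mu\cdot(x,\mu)^n$.
\end{lem}

\begin{proof}
a) The fusion product is defined by a family over $\mathbb A^2$. Its fibers are
the convolution diagram over the diagonal and $\Gr\times\Gr$ elsewhere. For
$\dm=0$ the maps $p_1,p_2$ extend to this family, and off the diagonal
$p_1^*a\cup p_2^*b$ is the external product. So \eqref{kun} agrees with the
fusion product. The assertions for $\dm=0$ now follow from (S3), because
$H^\bullet_T(\Gr,SV)=H_0(SV)\otimes_{Z_0}\kk[\ft]$ and $\kk[\ft]$ is faithfully
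flat over $Z_0$. For $\dm=\hbar$ use Nakayama's lemma.

b), c) By the localization theorem, the map
$$\textstyle\bigoplus_\mu H_T^\bullet(i_\mu^!SV)\to H_T^\bullet(\Gr,SV)$$
becomes bijective over the field $\kk(\ft)$. This gives c). The source is free,
so the map is injective. Taking $\mu=0$, we see that $\phi\mapsto H_0(\phi)(1)$
is injective on $\CE_0(\one,V)$. Since $H_0$ is monoidal, b) follows by duality.
\end{proof}

\section{Algebra}

An element of $\CF_0(V,V')$ is an equivariant polynomial map
$\Lg\to\Hom(V,V')$. Let $\tau_V\in\CF_0^2(V,V)$ be the map sending $x$ to its
action on $V$.

\subsection{A characterization of the Kostant slice}

\begin{lem}\label{smooth}
Let $Y$ be a $\LG$-torsor over $\ft/W$, and $m:Y\to\Lg$ an equivariant map over
$\ft/W$. Then $m$ is smooth, with image $\Lg^{reg}$. This applies in particular
to the action map $\LG\times\Sigma\to\Lg$.
\end{lem}

\begin{proof}
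Since $\chi m$ is smooth, $d\chi$ is surjective at each point $m(y)$. By (K1)
this point is regular, so $\ker d\chi$ is the tangent space to its orbit. The
image of $d_ym$ contains this kernel and surjects onto the quotient by it. Hence
$m$ is smooth. Its image meets every fiber of $\chi$, so it is all of
$\Lg^{reg}$.
\end{proof}

\begin{prop}\label{slice}
Let $\omega$ be a $\kk$-linear symmetric monoidal functor from $\Rep$ to free
$Z_0$-modules of finite rank. Suppose that it is graded compatibly with tensor
products, and that $\omega(V)\otimes_{Z_0}\kk=V$ as graded monoidal functors.
Let $c$ be an endomorphism of $\omega$ of degree two which satisfies \eqref{der}
and has the traces given in Lemma~\ref{fib}\,c). Then there is a graded
$Z_0$-linear monoidal isomorphism $\omega(V)\cong V\otimes\CO(\Sigma)$ taking
$c_V$ to $\tau_V|_\Sigma$.
\end{prop}

\begin{proof}
Let $Y\to\ft/W$ be the $\LG$-torsor of monoidal isomorphisms $y$ from a fiber of
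$\omega$ to the forgetful functor~\cite[Theorem 3.2]{DM}. By \eqref{der},
$m(y)=ycy^{-1}$ is an element of $\Lg$, and $m:Y\to\Lg$ is equivariant. The
functions $\on{tr}\tau_V^n$ span $\CO(\Lg)^\LG$, so the condition on traces says
that $m$ is a map over $\ft/W$. Thus Lemma~\ref{smooth} applies.

The gradings of $\omega(V)$ and $V$ induce a grading of $\CO(Y)$. Since $c$ has
degree two, $m$ is homogeneous for the Kazhdan grading of $\CO(\Lg)$. Hence
$B=\CO(m^{-1}\Sigma)$ is a smooth graded algebra over $\CO(\Sigma)=Z_0$. An
isomorphism of the required kind is the same as a graded $Z_0$-algebra map
$B\to Z_0$.

The given identification over $0$ is a point $y_0\in Y$ with
$[h,m(y_0)]=2m(y_0)$. As $m(y_0)$ is regular, we can translate $y_0$ by $\LT$ so
that $m(y_0)=e$. This gives a graded map $B\to\kk$. By smoothness it lifts to
$Z_0/Z_0^{\geq n}$ for $n=2,3,\dots$ in turn. Each lift can be chosen graded,
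because the degree preserving component of a lift through a square zero ideal is
again a lift. In the limit we obtain $B\to Z_0$.
\end{proof}

The next lemma is essentially due to Kostant.

\begin{lem}\label{hart}
Restriction to $\Sigma$ is a graded bijection from $\CF_0(V,V')$ to the space of
$\CO(\Sigma)$-linear maps $V\otimes\CO(\Sigma)\to V'\otimes\CO(\Sigma)$ which
commute with $\tau$. In particular, such a map of negative degree is zero.
\end{lem}

\begin{proof}
An equivariant map $\phi:\Lg\to\Hom(V,V')$ satisfies $x\cdot\phi(x)=0$, that is,
it commutes with $\tau$. It is determined by its restriction, by
Lemma~\ref{smooth}. Restriction preserves degrees because invariants are killed
by $h$.

Conversely, let $\phi:\Sigma\to\Hom(V,V')$ satisfy $x\cdot\phi(x)=0$. The
centralizer scheme $J=\{(g,x)\in\LG\times\Sigma:gx=x\}$ is the preimage of
$\Sigma$ under the action map, so it is smooth over $\Sigma$. The geometric
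generic point $x$ of $\Sigma$ is conjugate to the generic point of $\ft$, where
no nonzero weight vanishes. So the centralizer of $x$ is a maximal torus, and it
fixes every vector killed by $x$. By flatness, $g\phi(x)=\phi(x)$ on all of $J$.
Hence $(g,x)\mapsto g\phi(x)$ descends along the smooth cover
$\LG\times\Sigma\to\Lg^{reg}$. It extends to $\Lg$ by the codimension bound in
(K1).
\end{proof}

\subsection{Generators and relations}

Let $\xi\in\CF^2_\dm(\Lg,\one)$ be the inclusion $\Lg\subset U_\dm$. For $\dm=0$
its value at $x$ is the functional $(x,\cdot)$. Every morphism of degree $2n$ in
$\CF_0$ has a unique expression
\begin{equation}\label{normal}
(1_{V'}\otimes\xi^{\otimes n})\circ\phi,\qquad
\phi\in\Hom_\LG(V,V'\otimes\Sym^n\Lg),
\end{equation}
where $\Sym^n\Lg\subset\Lg^{\otimes n}$ is the space of symmetric tensors.

Let $s:\Lg\otimes V\to V\otimes\Lg$ be the flip, and
$\on{act}_V:\Lg\otimes V\to V$ the action. The identity
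$y(v\otimes1)-v\otimes y=\hbar\,yv\otimes1$ in $\Fr(V)$ says that in $\CF_\hbar$
\begin{equation}\label{rel}
\xi\otimes1_V-(1_V\otimes\xi)\circ s=\hbar\on{act}_V .
\end{equation}

\begin{lem}\label{pres}
Let $\CE$ be a nonnegatively graded $\kk[\hbar]$-linear monoidal category with
torsion free morphism spaces, whose degree zero part is $\Rep$. Suppose given a
graded monoidal isomorphism $\CE/\hbar\cong\CF_0$ identical on $\Rep$, and a lift
of $\xi$ to $\CE^2(\Lg,\one)$ which satisfies \eqref{rel} for all $V$. Then there
is a unique graded $\kk[\hbar]$-linear monoidal functor $\CF_\hbar\to\CE$ which
is identical on $\Rep$ and takes $\xi$ to this lift. It is an isomorphism, and
it reduces to the given one.
\end{lem}

\begin{proof}
Let $\CU$ be the graded $\kk[\hbar]$-linear monoidal category obtained from
$\Rep$ by adjoining a morphism $\xi:\Lg\to\one$ of degree two, subject
to~\eqref{rel}. It maps to both $\CF_\hbar$ and $\CE$.

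In $\CU/\hbar$ the relation lets us move $\xi$ to the right of any tensor
factor. For $V=\Lg$, composing it with $\xi$ shows that $\xi\otimes\xi$ is
invariant under the flip. So the morphisms of $\CU/\hbar$ are spanned by the
expressions~\eqref{normal}, and $\CU/\hbar\to\CF_0$ is bijective. By Nakayama's
lemma both $\CU\to\CF_\hbar$ and $\CU\to\CE$ are bijective.
\end{proof}

\subsection{Exactness of the Kostant functor}

This lemma also goes back to Kostant. The argument follows~\cite{GG}.

\begin{lem}\label{exact}
The functor $\kappa_\hbar$ is exact, and $\kappa_0(M)=M|_\Sigma$. Hence
$\kappa_\hbar(\Fr V)$ is torsion free, with reduction $V\otimes\CO(\Sigma)$, and
\eqref{lax} is bijective on free objects.
\end{lem}

\begin{proof}
Let $\Phi$ be a half exact graded $\kk[\hbar]$-linear functor on $\HC_\hbar$
whose values are bounded below. If $\Phi$ vanishes on $\HC_0$, then $\Phi=0$.
Indeed, it vanishes on torsion objects by d\'evissage, and for torsion free $M$
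multiplication by $\hbar$ is surjective on $\Phi(M)$.

For $M\in\HC_0$, (K2) gives $Q(M)=\CO(\LN_-)\otimes M|_\Sigma$. Thus
$\kappa_0(M)=M|_\Sigma$ and $H^1(\Ln_-,Q(M))=0$. Moreover $Q$ is exact on
$\HC_0$, by Lemma~\ref{smooth}. By the PBW theorem,
$Q(\Fr V)=V\otimes U_\hbar(\Lb_+)$ is torsion free and bounded below. So the
left derived functors $L_iQ$, $i>0$, vanish on $\Fr(V)/\hbar$. Resolving by sums
of shifts of these objects, we see that they vanish on $\HC_0$.

Taking $\Phi=L_1Q$ shows that $Q$ is exact. Taking $\Phi=H^1(\Ln_-,Q(\cdot))$
then shows that $\kappa_\hbar$ is exact. On free objects \eqref{lax} is visibly
bijective modulo $\hbar$, and Nakayama's lemma applies.
\end{proof}

\section{Topology compared with algebra}

\subsection{Quasiclassical limit}\label{class}

By Lemma~\ref{fib}, Proposition~\ref{slice} applies to $H_0\circ S$. We get a
graded monoidal isomorphism
$$\eta_0:\ V\otimes\CO(\Sigma)\iso H_0(SV)$$
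under which $\tau$ corresponds to $c$. All morphisms of $\CE_0$ commute with
$c$. So by Lemmas~\ref{fib}\,b) and~\ref{hart}, the functor $H_0$ identifies
$\CE_0$ with a graded monoidal subcategory of $\CF_0$, which contains $\Rep$ and
all $\tau_V$.

The formula $(x,y)=\on{tr}(\on{ad}x\on{ad}y)$ expresses $\xi$ as the composition
\begin{equation}\label{xi}
\Lg\xrightarrow{\ \on{ad}\ }\Lg\otimes\Lg^*
\xrightarrow{\ \tau\otimes1\ }\Lg\otimes\Lg^*\xrightarrow{\ \on{tr}\ }\one .
\end{equation}
By \eqref{normal}, our subcategory is therefore all of $\CF_0$. We have
constructed an isomorphism $S_0:\CF_0\to\CE_0$ with $S_0(\tau)=c$, and a
monoidal isomorphism $\eta_0:\kappa_0\cong H_0\circ S_0$. On endomorphisms of the
unit, $S_0$ is the Chevalley restriction $\CO(\Lg)^\LG\to Z_0$.

\subsection{Proof of Theorem~\ref{ext}}

a) We have $\CE_\hbar/\hbar=\CE_0\cong\CF_0$. Lift $\xi$ to $\CE_\hbar$ by
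writing $c$ for $\tau$ in~\eqref{xi}. We must check~\eqref{rel}. Its left side
has degree two and vanishes modulo $\hbar$. Hence
$$\xi\otimes1_V-(1_V\otimes\xi)\circ s=\hbar\,\delta$$
for a morphism $\delta$ of degree zero, that is, for a map of representations
$\delta:\Lg\otimes V\to V$.

Let $\Omega=\sum y_i\otimes y_i:\one\to\Lg\otimes\Lg$, where $(y_i)$ is an
orthonormal basis. The elements $q$ and $\frac12(\xi\otimes\xi)\circ\Omega$ of
$Z_\hbar^4$ agree modulo $\hbar$. Since $Z_0^2=0$, they differ by a scalar
multiple of $\hbar^2$, and either can be used in~\eqref{defc}. Use the second,
and move the two copies of $\xi$ across $V$ one at a time. After cancelling
$\hbar$ we get
$$c_V=\tfrac12\big(\xi\otimes\delta+(\delta\otimes\xi)\circ(1_\Lg\otimes s)\big)
\circ(\Omega\otimes1_V).$$
Reduce this modulo $\hbar$, evaluate at $x\in\Lg$, and apply it to $v\in V$. The
result is
$$xv=\sum_i(x,y_i)\,\delta(y_i\otimes v)=\delta(x\otimes v).$$
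Thus $\delta=\on{act}_V$, and Lemma~\ref{pres} provides $S_\hbar$.

For uniqueness, note that every element of $\CF^2_\hbar(\Lg,\one)$ has the form
$\xi\circ\phi$ with $\phi\in\on{End}_\LG(\Lg)$, and it satisfies \eqref{rel} only
if $\phi=1$. So any extension takes the same value on $\xi$, and
Lemma~\ref{pres} applies again.

b) This part is only a normalization. Identify $U_\hbar^\LG$ with $Z_\hbar$ by
the Harish-Chandra isomorphism. Then $S_\hbar$ gives a $\kk[\hbar]$-algebra
automorphism of $Z_\hbar$ which is trivial modulo $\hbar$. As $\ft\to\ft/W$ is
generically \'etale, this automorphism is the substitution of a unique series
$$a(x)=x+\hbar a_1(x)+\hbar^2a_2(x)+\cdots,\qquad a_n\in\ft\otimes\kk(\ft).$$
By uniqueness, the $a_n$ are $W$-equivariant.

For $z\in Z_0$ consider the polynomial $\prod_\nu(X-z(x+\hbar\nu))\in Z_\hbar[X]$,
where $\nu$ runs over the weights of $V$ with multiplicity. Let $X$ act on
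$\Fr(V)$ as $z$ from the left, and let the coefficients act from the right. The
resulting operator is zero~\cite{K2}. Indeed, this can be checked at nonzero
values of $\hbar$ after tensoring with Verma modules $M$, and $V\otimes M$ has a
Verma flag with highest weights shifted by the $\nu$.

Apply $S_\hbar$ and pass to the costalk at a weight $\mu$ of $V$.
Using~\eqref{fixed}, with $x$ replaced by $x+\hbar\mu$, we find that in
$\kk(\ft)[[\hbar]]$
$$\prod_\nu\big(z(a(x+\hbar\mu))-z(a(x)+\hbar\nu)\big)=0 .$$
The space $Z_0$ is not a finite union of proper subspaces, so one factor
vanishes for all $z$. By \'etaleness, $a(x+\hbar\mu)=a(x)+\hbar\nu$ for that
$\nu$. Suppose that $a_n$ is the first nonzero coefficient. The terms in
$\hbar^{n+1}$ give $\partial_\mu a_n=0$. Since $V$ and $\mu$ are arbitrary, $a_n$
is constant. Then $a_n\in\ft^W=0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{coh}}

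The case $\dm=0$ was settled in~\ref{class}. Put $F=H_\hbar\circ S_\hbar$, and
extend it to all free objects by sums and shifts. By Lemmas~\ref{par}
and~\ref{exact}, $\eta_0$ is an isomorphism $\kappa_\hbar/\hbar\to F/\hbar$. We
first lift it.

Let $\mathcal I$ be the category of pairs $(X,u)$, where $X$ is free and
$u\in\kappa_\hbar(X)$ has degree zero. It has finite products. If
$\phi,\phi':(X,u)\to(X',u')$ are two morphisms, then exactness of $\kappa_\hbar$
lets us lift $u$ to a free object surjecting onto $\ker(\phi-\phi')$. Hence
$\mathcal I$ is cofiltered. By Yoneda's lemma, the degree zero natural
transformations from $\kappa_\hbar$ to $F$ and to $F/\hbar$ form the spaces
$$\varprojlim_{\mathcal I}F(X)^0\qquad\text{and}\qquad
\varprojlim_{\mathcal I}\,(F(X)/\hbar)^0 .$$
Cofiltered limits of finite dimensional vector spaces are exact. So $\eta_0$
lifts to $\eta:\kappa_\hbar\to F$, which is an isomorphism by Nakayama's lemma.
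By naturality it commutes with both actions of $Z_\hbar$.

It remains to see that $\eta$ is monoidal. Under the isomorphisms \eqref{lax} and
\eqref{kun}, the maps $\eta_V\otimes\eta_{V'}$ and $\eta_{V\otimes V'}$ differ by
a bimodule automorphism $\theta$ of $\kappa_\hbar(\Fr(V\otimes V'))$. It has
degree zero and is trivial modulo $\hbar$. If $\theta\ne1$, write
$\theta=1+\hbar^n\theta'$ with $n>0$ and $\theta'$ nonzero modulo $\hbar$. Being
a bimodule map, $\theta'$ commutes with $S_\hbar^{-1}(c)$, by~\eqref{defc}. Its
reduction is thus a nonzero endomorphism of $V\otimes V'\otimes\CO(\Sigma)$ of
degree $-2n$ which commutes with $\tau$. This contradicts Lemma~\ref{hart}. The
same argument shows that the lift $\eta$ is unique. \qed

\subsection{Formality from a splitting}

Fix $\dm$. Let $\sA$ and $\sD$ be the $\kk$-linear monoidal stable
$\infty$-categories whose homotopy categories are $D^\LG_{perf}(U_\dm)$ and
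$D_\dm$. Explicitly, $\sA$ is the idempotent completion of the monoidal
dg-category of dg-modules having a finite filtration with free quotients. The
category $\sD$ has a bounded $t$-structure, so it too is idempotent complete.

Let $\sV$ be the ordinary category of finite dimensional evenly graded vector
spaces. By a \emph{$\sV$-algebra} we mean an associative algebra over $\sV$ in
additive $\infty$-categories. Limits of $\sV$-algebras are computed on the
underlying $\infty$-categories. Viewing a graded space as a complex gives a
symmetric monoidal functor $\sV\to D(\kk)$, with
$\kk\langle2n\rangle\mapsto\kk[2n]$. It makes $\sA$ and $\sD$ into
$\sV$-algebras.

Let $\sP\subset\HC_\dm$ be the ordinary $\sV$-algebra of finite sums of the
$\Fr(V)\langle2n\rangle$. Let $\sC$ be $\sA$ or $\sD$. By Theorem~\ref{ext},
$\sP$ is a full $\sV$-subalgebra of the homotopy category $\on{Ho}\sC$. It
generates $\sC$, and there are no odd $\Ext$ groups between its objects. A
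\emph{splitting} of $\sC$ is a map of $\sV$-algebras $\sP\to\sC$ which lifts
$\sP\to\on{Ho}\sC$. The category $\sA$ has an obvious splitting: give each
module the zero differential.

\begin{lem}\label{split}
A splitting of $\sD$ determines a $\kk$-linear monoidal equivalence
$\sA\simeq\sD$ which extends $S_\dm$.
\end{lem}

\begin{proof}
Let $\widehat\sP$ be the category of additive functors from $\sP^{op}$ to
spectra. It is the universal presentable stable category receiving an additive
functor from $\sP$, and its formation is symmetric monoidal in $\sP$. So a
splitting of $\sC$ induces a $\kk$-linear monoidal functor
\begin{equation}\label{real}
\widehat\sP\otimes_{\widehat\sV}D(\kk)\to\on{Ind}\sC .
\end{equation}
It suffices to show that this is an equivalence, for the source does not depend
on $\sC$, and we can then pass to compact objects.

The right adjoint of $\widehat\sV\to D(\kk)$ takes $\kk$ to
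$L=\bigoplus_n\kk\langle2n\rangle[-2n]$. It is conservative and preserves
colimits. It satisfies the projection formula, because $\widehat\sV$ is generated
by invertible objects. Hence $D(\kk)$ is the category of $L$-modules in
$\widehat\sV$, and the source of \eqref{real} is the category of $L$-modules in
$\widehat\sP$ \cite[Theorem 4.8.4.6]{HA}. The objects $L\otimes X$, $X\in\sP$,
are compact generators of it, and
$$\on{RHom}_L(L\otimes X,L\otimes X')=
\bigoplus_n\Hom_\sP(X,X'\langle2n\rangle)[-2n].$$
The functor \eqref{real} maps the $n$-th summand isomorphically onto
$\Ext^{2n}_\sC(X,X')$. So it is fully faithful on compact generators, and it
takes them to compact generators.
\end{proof}

Let $R$ be a commutative $\kk$-algebra, and let a subscript $R$ denote extension
of scalars. A \emph{dilation of ratio $r\in R^\times$} is an $R$-linear monoidal
autoequivalence $\sigma$ of $\sD_R$, together with a monoidal isomorphism
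$\sigma S\cong S$ of functors to the homotopy category, under which $\sigma$ acts
on $\CE_\dm^{2n}\otimes R$ by $r^n$.

Multiplication by $r^n$ in degree $2n$ is a tensor automorphism of the functor
$\sV\to D(R)$. We use it to twist the structure of a $\sV$-algebra map on
$\sigma$, so that the isomorphisms $\sigma(X[2n])\cong\sigma(X)[2n]$ are
multiplied by $r^{-n}$. After this twist, $\sigma$ induces the identity of the
$\sV$-algebra $\sP_R$. For $X,X'\in\sP$ we then have
\begin{equation}\label{weights}
\pi_{2j+1}\Map_{\sD_R}(X,X')=0,\qquad
\sigma=r^{-j}\ \text{ on }\ \pi_{2j}\Map_{\sD_R}(X,X').
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

We construct a splitting of $\sD$, first for $\kk=\Ql$ and then for
$\kk=\overline{\mathbb Q}$. Any algebraically closed field of characteristic zero
contains $\overline{\mathbb Q}$, and $\sA$, $\sD$ and $S_\dm$ commute with
extension of the field. So Lemma~\ref{split} will give the equivalence in
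general.

\medskip\noindent\emph{The field $\Ql$.}
Here $\sD$ can be defined by \'etale sheaves. The Grassmannian, the group
actions and the convolution diagrams are defined over $\mathbb Q$, using the
split form of $G$. So every automorphism $\sigma$ of the field $\mathbb C$ acts
on $\sD$ by a $\kk$-linear monoidal autoequivalence. It acts on $H^2(B\Gm)$ by a
scalar $r$, which is its cyclotomic character up to inversion. Choose $\sigma$
so that $r$ is not a root of unity.

We claim that $\sigma$ is a dilation. It preserves perverse sheaves and commutes
with the monoidal functor $H^\bullet(\Gr,\cdot)$. So on $\Rep$ it comes from an
automorphism of $\LG$. Every orbit is defined over $\mathbb Q$, so this
automorphism fixes the class of every irreducible representation, and is
therefore inner. This gives a monoidal isomorphism $\sigma S\cong S$. Next,
$\sigma$ multiplies $\hbar$ by $r$, and it multiplies $q\in H^4(BT)$ by $r^2$.
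By~\eqref{defc} it multiplies $c$ by $r$. By \eqref{normal}, \eqref{xi} and
Nakayama's lemma, the monoidal category $\CE_\dm$ is generated by $\Rep$, $c$ and
$\hbar$. The claim follows.

Let $\sD'$ be the equalizer of the twisted $\sigma$ and the identity, in
$\sV$-algebras. Its objects are pairs $(X,\,\sigma X\simeq X)$. Each $X\in\sP$ has
a lift to $\sD'$, given by $\sigma S\cong S$. Up to isomorphism these lifts are
closed under sums, convolution and the action of $\sV$. Let $\sP'$ be the full
subalgebra they span. A mapping space in $\sP'$ is the fiber of $\sigma-1$ acting
on $\Map_\sD(X,X')$. By~\eqref{weights} it is discrete and equals
$\Hom_\sP(X,X')$. So the map $\sP'\to\on{Ho}\sD$ is an equivalence onto $\sP$,
and $\sP\simeq\sP'\to\sD$ is a splitting.

\medskip\noindent\emph{The field $\overline{\mathbb Q}$.}
Let $\kk=\overline{\mathbb Q}\subset K=\Ql$. Choose a decomposition of vector
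spaces $K=\kk\oplus K'$, and consider the rings
$$R=\kk\oplus\eps K'\ \subset\ K[\eps],\qquad\eps^2=0 .$$
Multiplication by $(1+\eps)^n$ in degree $2n$ is an automorphism of the algebra
$U_\dm\otimes K[\eps]$, and it induces a monoidal autoequivalence of
$\sA_{K[\eps]}$. We already know that $\sA_K\simeq\sD_K$. So we obtain a dilation
$\sigma$ of $\sD_{K[\eps]}$ of ratio $1+\eps$. Form the fiber product of
$\sV$-algebras
$$\sD'=\sD_R\times_{\sD_{K[\eps]}}\sD_K .$$
The second map is extension of scalars, and the first is extension of scalars
followed by the twisted $\sigma$.

As before, the objects of $\sP$ lift to $\sD'$ and span a full subalgebra $\sP'$.
Its mapping spaces are computed by the Mayer--Vietoris sequence.
By~\eqref{weights}, the difference map on $\pi_{2j}$ is the tensor product of
$\pi_{2j}\Map_\sD(X,X')$ with the map $R\oplus K\to K[\eps]$ given by
$$(a+\eps a',\,b)\mapsto(1-j\eps)(a+\eps a')-b=(a-b)+\eps(a'-ja).$$
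This map is bijective for $j>0$. For $j=0$ its kernel is the diagonal copy of
$\kk$. So the mapping spaces of $\sP'$ are again discrete. The projection
$\sD'\to\sD_R\to\sD$, where the last arrow comes from $R\to\kk$, identifies them
with the $\Hom_\sP(X,X')$. This gives the splitting.

\medskip\noindent\emph{Cohomology.}
Let $M\in\sA$. For a free object $X$ we have
$\Hom_{\on{Ho}\sA}(X,M)=\Hom_{\HC_\dm}(X,H^\bullet M)$. Since $\kappa_\dm$ is
exact, Theorem~\ref{coh} gives a natural map
$$\kappa_\dm(H^\bullet M)=\underset{X\to M}{\on{colim}}\ \kappa_\dm(X)
\longrightarrow H_\dm(\Psi_\dm M).$$
Both sides are cohomological functors of $M$, and the map is bijective on free
objects. These generate $\sA$, so the map is always bijective. \qed

\end{document}
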